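\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the exact tail asymptotics\\
for power-law thinned L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, van der Hofstad, Kliem and van Leeuwaarden found the exact
asymptotics of the probability that a power-law thinned L\'evy process is
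positive at a large time. We give a short, self-contained proof of their
theorem. One summation identity evaluates the moment generating function in a
complex strip, and the theorem follows by dominated convergence in the Laplace
inversion integral. No moment of the tilted process has to be estimated. Their
second theorem, on the conditioned trajectory, is then a consequence of
Chebyshev's inequality.
\end{abstract}

\noindent
{\bf MSC2020 subject classification.} 60F10, 60G51, 05C80.

\section{Introduction}

The subject of this paper is the thinned L\'evy process
\begin{equation}\label{S-def}
\cS_t=1+\tilde\beta t+\sum_{j\ge2}c_j\big[\indic{T_j\le t}-c_jt\big],
\qquad c_j=j^{-\alpha},\qquad \alpha=\frac1{\tau-1},
\end{equation}
where $\tilde\beta\in\mathbb R$, $\tau\in(3,4)$, and the $T_j$ are independent
exponential variables with rates $c_j$. Thus $2\alpha<1<3\alpha$. For fixed $t$
the series converges almost surely, because the mean and the variance of its
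$j$th term are $O(c_j^3)$.

Processes of this kind describe the multiplicative coalescent \cite{AL}. The
power-law case arises in critical rank-1 random graphs with degree exponent
$\tau$. Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL} showed that the
cluster size of the heaviest vertex, suitably rescaled, converges in law to the
time at which \eqref{S-def} first hits zero. The tail of that limit was derived
in \cite{HKL}, building on the following two theorems of A\"id\'ekon, van der
Hofstad, Kliem and van Leeuwaarden \cite[Theorems 1.1 and 1.2]{AHKL}. Our aim is
to prove them more simply.

\begin{Theorem}[Exact tail asymptotics]\label{thm-tail}
For suitable constants $I,D>0$ and $\kappa_{ij}\in\mathbb R$,
\begin{equation}\label{tail}
\prob(\cS_u>0)=\frac{D+o(1)}{u^{(\tau-1)/2}}
\exp\Big(-Iu^{\tau-1}
+u^{\tau-1}\sum_{i+j\ge1}\kappa_{ij}u^{-i(\tau-2)-j(\tau-3)}\Big),
\qquad u\to\infty .
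\end{equation}
\end{Theorem}

The constants are identified in Lemma \ref{lem-saddle}, \eqref{kappa} and
\eqref{D}. The series, over integers $i,j\ge0$, converges absolutely for large
$u$. As in \cite{AHKL}, it may be cut down to the finitely many terms with
$\tau-1-i(\tau-2)-j(\tau-3)>0$. Indeed, the negative powers of $u$ in the
exponent add up to $o(1)$, and any constant terms can be absorbed into $D$.

\begin{Theorem}[Conditioned trajectory]\label{thm-path}
Let $I_E$ be the function in \eqref{IE}. For every $a\in[0,1]$ and $\delta>0$,
\[
\prob\big(|\cS_{au}-u^{\tau-2}I_E(a)|\le\delta u^{\tau-2}
\,\big|\,\cS_u>0\big)\to1,\qquad u\to\infty .
\]
\end{Theorem}

\subsection{Discussion}

\paragraph{Comparison with the original proof.}
The only earlier proof of Theorem \ref{thm-tail} that we know of is that of
\cite{AHKL}. It estimates $\expec[\e^{zu\cS_u}]$ for \emph{real} $z$ and then
studies the exponentially tilted process. This requires further comparisons of
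sums with integrals, for the tilted mean and variance, and a term-by-term
expansion to obtain a central limit theorem \cite[Sections 4 and 5]{AHKL}.

We observe that the first estimate holds for \emph{complex} $z$ in a strip,
where it follows from the single identity \eqref{sawtooth}. In this form it
makes those later steps unnecessary: the Gaussian limit is just Taylor's formula
for one analytic function $\Lambda$, see \eqref{gauss}. Analyticity also
replaces the induction over the derivatives of $\Lambda$ in
\cite[Lemma 3.6]{AHKL}, and shows that the series in \eqref{tail} converges.
We do not reprove the finer estimates at times $t<u$ in \cite{AHKL}, which
neither theorem needs.

Several ingredients come from \cite{AHKL}: the splitting \eqref{f-def}, the
corrected saddle point $\theta_u$ and the convexity argument that locates it,
and the use of small jumps to bound a characteristic function. All of them are
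proved in full below.

\paragraph{The saddle-point method.}
Inverting a moment generating function along the vertical line through a saddle
point is classical; see Daniels \cite{Dan} and Lugannani and Rice \cite{LR}, and
Knopova and Kulik \cite{KK} for L\'evy processes. The idea of reading Gaussian
behavior off a complex estimate of the transform underlies Hwang's quasi-power
theorem \cite{Hwa} and mod-$\phi$ convergence \cite{FMN}. It is also close to
the strong large deviation theorems of Chaganty and Sethuraman \cite{CS}. A
related problem, for random Dirichlet series, was solved by Iksanov and Wachtel
\cite{IW} using Euler--Maclaurin summation, tilting and a local limit theorem.

We use none of these results. Beyond textbook analysis and probability, we quote
only the formula \cite[(2.1.5)]{Tit}
\begin{equation}\label{zeta}
\zeta(\sigma)=-\sigma\int_0^\infty\{x\}\,x^{-\sigma-1}\,dx,\qquad 0<\sigma<1,
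\end{equation}
where $\{x\}$ is the fractional part of $x$. It serves only to name two
constants.

\paragraph{Other levels.}
The proof also gives asymptotics of the form \eqref{tail} for
$\prob(\cS_u>bu^{\tau-2})$, for every fixed $b>\Lambda'(0)$. One replaces
$u\cS_u$ by $u\cS_u-bu^{\tau-1}$ and $\Lambda(z)$ by $\Lambda(z)-bz$. Such an
extension was anticipated in \cite[Section 1.1]{AHKL}.

\section{Overview of results}\label{sec-overview}

Theorem \ref{thm-tail} rests on three facts about
$\phi(u;z)=\expec[\e^{zu\cS_u}]$: its value near the real axis, the position of
its saddle point, and its decay along vertical lines. We state them here.
Throughout, $u\ge2$ and
\[
n=u^{\tau-1},\qquad y_j=uc_j=(j/n)^{-\alpha}.
\]
The number $n$ need not be an integer. \emph{In every integral with respect to
$x$, the letter $y$ stands for $x^{-\alpha}$.} Positive constants $c,C$ may
change from one occurrence to the next, but never depend on $u$.

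By independence, for $z\in\mathbb C$,
\begin{equation}\label{product}
\phi(u;z)=\e^{z(u+\tilde\beta u^2)}
\prod_{j\ge2}\e^{-zy_j^2}\big(\e^{-y_j}+(1-\e^{-y_j})\e^{zy_j}\big).
\end{equation}
To justify the infinite product, note that for fixed $z$ the factors are
$1+O(y_j^3)$, so that it converges. Its convergence at $2\Re z$ shows that the
variables $\e^{zu\cS_u}$ formed with the partial sums of \eqref{S-def} are
bounded in $L^2$, hence uniformly integrable.

To take logarithms, put
\[
\Omega=\{z:\Re z>-\tfrac12,\ |\Im z|<1\},\qquad
h(y;z)=1-\e^{-y}+\e^{-(1+z)y}.
\]
Then $\Re h>0$ on $[0,\infty)\times\Omega$. Indeed, for $y\le1$ the last term of
$h$ has argument in $(-1,1)$, and for $y\ge1$ we have
$|h-1|\le\e^{-1}+\e^{-1/2}<1$. Hence, with the principal logarithm, the
functions
\begin{equation}\label{f-def}
g(y;z)=\log h(y;z),\qquad f(y;z)=zy-zy^2+g(y;z)
\end{equation}
are smooth on $[0,\infty)\times\Omega$ and analytic in $z$. The $j$th factor in
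\eqref{product} is $\e^{f(y_j;z)}$. Define
\[
\Lambda(z)=\int_0^\infty f(y;z)\,dx,\qquad
\vep_u=\frac{A}{u^{\tau-2}}+\frac{B}{u^{\tau-3}},
\]
where $A=\zeta(\alpha)$ and $B=\tilde\beta+1-\zeta(2\alpha)$.

\begin{Proposition}[The transform in a strip]\label{prop-strip}
The function $\Lambda$ is analytic on $\Omega$ and, uniformly for $z$ in compact
subsets of $\Omega$,
\[
\phi(u;z)=\exp\big(n[\Lambda(z)+\vep_uz]+O(1/n)\big).
\]
\end{Proposition}

\begin{Lemma}[The saddle point]\label{lem-saddle}
The derivative $\Lambda'$ has a unique zero $\theta^*$ in $(0,\infty)$, and both
$\Lambda''(\theta^*)$ and $I=-\Lambda(\theta^*)$ are positive. For large $u$
there is a real $\theta_u$ with $\Lambda'(\theta_u)=-\vep_u$, such that
$\theta_u\to\theta^*$ and
\begin{equation}\label{series}
\Lambda(\theta_u)+\vep_u\theta_u
=-I+\sum_{i+j\ge1}\kappa_{ij}u^{-i(\tau-2)-j(\tau-3)},
\end{equation}
an absolutely convergent series with real coefficients independent of $u$.
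\end{Lemma}

\begin{Lemma}[Decay on vertical lines]\label{lem-decay}
For each $K>0$ there is $c>0$ such that
\[
|\phi(u;\theta+\ii s/\sqrt n)|\le\e^{-c|s|}\phi(u;\theta)
\qquad\text{for }\theta\in[0,K],\ u\ge2\text{ and real }|s|\ge1.
\]
\end{Lemma}

These statements are proved in Sections \ref{sec-main} and \ref{sec-decay}. The
two theorems are deduced in Section~\ref{sec-proofs}.

\section{The main term: proof of Proposition \ref{prop-strip} and
Lemma \ref{lem-saddle}}\label{sec-main}

All our sums and integrals are dominated by means of $w(y)=\min(y^2,y^3)$. As
$w$ is increasing and $2\alpha<1<3\alpha$,
\begin{equation}\label{envelope}
\frac1n\sum_{j\ge1}w(y_j)\le\int_0^\infty w(y)\,dx<\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-strip}]
Let $z$ range over a compact subset of $\Omega$, and let primes on $f,g,h$
denote derivatives in $y$. Then
\begin{equation}\label{bounds}
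|g|+|g'|+|g''|\le C\e^{-y/2},\qquad |f|+|yf'|\le Cw(y).
\end{equation}
The first bound holds because $h-1$, $h'$ and $h''$ are $O(\e^{-y/2})$, and
$|h|$ is bounded away from zero. It implies the second for $y\ge1$. For $y\le1$,
the expansion $h=1-zy+(z+z^2/2)y^2+O(y^3)$ gives $g=-zy+zy^2+O(y^3)$, so that
$f$, $f'$ and $f''$ vanish at $y=0$, and Taylor's formula applies. By
\eqref{envelope} and \eqref{bounds}, $\Lambda$ is a locally dominated integral of
analytic functions. It is therefore analytic, and can be differentiated under
the integral sign.

Write $F(x)=f(x^{-\alpha};z)$ and $G(x)=g(x^{-\alpha};z)$. Then $F(\infty)=0$,
and $xF'(x)=-\alpha yf'$ is integrable. By Fubini's theorem,
$\sum_{j\ge1}F(j/n)=-\int_0^\infty\lfloor nx\rfloor F'(x)\,dx$ and
$\Lambda(z)=-\int_0^\infty xF'(x)\,dx$. This yields Euler's summation identity
\begin{equation}\label{sawtooth}
\sum_{j\ge1}f(y_j;z)=n\Lambda(z)+\int_0^\infty\{nx\}F'(x)\,dx .
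\end{equation}
We insert $F(x)=zx^{-\alpha}-zx^{-2\alpha}+G(x)$ in the last integral. By scaling
and \eqref{zeta}, a power $x^{-\sigma}$ contributes exactly
$n^\sigma\zeta(\sigma)$. As $n^\alpha=u$, the two powers together give
$z[\zeta(\alpha)u-\zeta(2\alpha)u^2]$.

Both $G$ and $G'=-\alpha y^\tau g'$ tend to zero at $0$ and at $\infty$, and
$\{nx\}-\frac12$ has a primitive bounded by $1/n$. Integrating by parts and using
\eqref{bounds}, we get
\[
\Big|\int_0^\infty\{nx\}G'(x)\,dx\Big|
=\Big|\int_0^\infty\big(\{nx\}-\tfrac12\big)G'(x)\,dx\Big|
\le\frac\alpha n\int_0^\infty\big|(y^\tau g')'\big|\,dy\le\frac Cn .
\]
To arrive at \eqref{product}, add $z(u+\tilde\beta u^2)$ to \eqref{sawtooth} and
remove the term $j=1$, which is $zu-zu^2+O(\e^{-u/2})$. The result is
$n\Lambda(z)+z(Au+Bu^2)+O(1/n)$, and $Au+Bu^2=n\vep_u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-saddle}]
For $\theta\ge0$ and $y>0$, let
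\begin{equation}\label{p-def}
p=p(y;\theta)=\frac{1-\e^{-y}}{h(y;\theta)}\in(0,1).
\end{equation}
Differentiating \eqref{f-def} gives
\[
\Lambda'(\theta)=\int_0^\infty y(p-y)\,dx,\qquad
\Lambda''(\theta)=\int_0^\infty y^2p(1-p)\,dx>0 .
\]
At $\theta=0$ we have $f=0$ and $p=1-\e^{-y}<y$, so $\Lambda(0)=0$ and
$\Lambda'(0)<0$. As $\theta\uparrow\infty$ we have $p\uparrow1$, so
$\Lambda'(\theta)-\Lambda'(0)\uparrow\int_0^\infty y\e^{-y}\,dx=\infty$ by
monotone convergence. This proves the claims about $\theta^*$.

By the analytic inverse function theorem, the equation $\Lambda'(\theta)=-\vep$
has a solution $\theta(\vep)$ that is analytic near $\vep=0$, real for real
$\vep$, and equal to $\theta^*$ at $0$. Thus
\[
\Lambda(\theta(\vep))+\vep\theta(\vep)=-I+\sum_{k\ge1}\ell_k\vep^k
\]
is a real power series with positive radius of convergence. Take
$\theta_u=\theta(\vep_u)$. Both terms of $\vep_u$ tend to zero, so the binomial
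theorem gives \eqref{series}, with absolute convergence for large $u$ and
\begin{equation}\label{kappa}
\kappa_{ij}=\binom{i+j}{i}\ell_{i+j}A^iB^j .
\end{equation}
This completes the proof.
\end{proof}

\section{Decay on vertical lines: proof of Lemma \ref{lem-decay}}
\label{sec-decay}

Write $\xi=s/\sqrt n$ and $p_j=p(y_j;\theta)$. By \eqref{product} and the
identity $|1-p+p\e^{\ii v}|^2=1-4p(1-p)\sin^2(v/2)$,
\[
\frac{|\phi(u;\theta+\ii\xi)|}{\phi(u;\theta)}
=\prod_{j\ge2}\big|1-p_j+p_j\e^{\ii\xi y_j}\big|
\le\exp\Big(-2\sum_{j\ge2}p_j(1-p_j)\sin^2(\xi y_j/2)\Big).
\]
Keep only the indices $j\ge m$, where $m=n|s|^{\tau-1}\ge2$. For these,
$y_j\le1/|s|\le1$ and $|\xi y_j|\le1$. Hence
$\sin^2(\xi y_j/2)\ge c\xi^2y_j^2$. Also $h(y_j;\theta)\le1$, so
$p_j(1-p_j)\ge(1-\e^{-y_j})\e^{-(1+\theta)y_j}\ge cy_j$. The sum is therefore at
least
\[
\frac{cs^2}{n}\sum_{j\ge m}(j/n)^{-3\alpha}
\ge cs^2\int_{2|s|^{\tau-1}}^\infty x^{-3\alpha}\,dx
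\ge c|s|^{\tau-2}\ge c|s| ,
\]
as required. \qed

\section{Laplace inversion: proof of Theorems \ref{thm-tail} and
\ref{thm-path}}\label{sec-proofs}

From now on $u$ is so large that $\theta_u\in[\theta^*/2,2\theta^*]$.

\paragraph{Proof of Theorem \ref{thm-tail}.}
Let $\psi_u(s)=\phi(u;\theta_u+\ii s/\sqrt n)/\phi(u;\theta_u)$. Since
$|\psi_u|\le1$, Lemma~\ref{lem-decay} gives $|\psi_u(s)|\le C\e^{-c|s|}$ for all
real $s$. In particular, the finite measure
$\e^{\theta_uv}\,\prob(u\cS_u\in dv)$ has an integrable Fourier transform. By
Fourier inversion, $u\cS_u$ has the density
\[
v\mapsto\frac1{2\pi}\int_{\mathbb R}
\phi(u;\theta_u+\ii\xi)\,\e^{-(\theta_u+\ii\xi)v}\,d\xi .
\]
Integrate over $v>0$, using Fubini's theorem, and substitute $\xi=s/\sqrt n$:
\begin{equation}\label{inversion}
\prob(\cS_u>0)=\frac{\phi(u;\theta_u)}{2\pi\sqrt n}
\int_{\mathbb R}\frac{\psi_u(s)}{\theta_u+\ii s/\sqrt n}\,ds .
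\end{equation}
For fixed $s$, Proposition \ref{prop-strip}, the equation
$\vep_u=-\Lambda'(\theta_u)$ and Taylor's formula show that
\begin{equation}\label{gauss}
\psi_u(s)=\exp\Big(n\Big[\Lambda\Big(\theta_u+\frac{\ii s}{\sqrt n}\Big)
-\Lambda(\theta_u)-\frac{\ii s}{\sqrt n}\Lambda'(\theta_u)\Big]+o(1)\Big)
\longrightarrow\e^{-\Lambda''(\theta^*)s^2/2}.
\end{equation}
By dominated convergence, the integral in \eqref{inversion} tends to
$\sqrt{2\pi/\Lambda''(\theta^*)}\big/\theta^*$. Therefore
\begin{equation}\label{D}
\prob(\cS_u>0)=\frac{D+o(1)}{\sqrt n}\,\phi(u;\theta_u),\qquad
D=\frac1{\theta^*\sqrt{2\pi\Lambda''(\theta^*)}} .
\end{equation}
Evaluating $\phi(u;\theta_u)$ by Proposition \ref{prop-strip} and \eqref{series}
gives \eqref{tail}. \qed

\paragraph{Proof of Theorem \ref{thm-path}.}
Fix $a\in[0,1]$ and define
\begin{equation}\label{IE}
q(y;\theta)=\frac{1-\e^{-ay}}{h(y;\theta)},\qquad
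I_E(a)=\int_0^\infty y\big(q(y;\theta^*)-ay\big)\,dx .
\end{equation}
Uniformly for $\theta\in[0,2\theta^*]$ we have $0\le q\le1$, and $q=ay+O(y^2)$ as
$y\to0$. Hence
\begin{equation}\label{q-bound}
|y(q-ay)|+y^2q\le Cw(y).
\end{equation}
Let $\widetilde\prob$ have density $\e^{\theta_uu\cS_u}/\phi(u;\theta_u)$ with
respect to $\prob$. This density factorizes over $j$, so the $T_j$ remain
independent, with $\widetilde\prob(T_j\le au)=q(y_j;\theta_u)$. Consider
\[
Z_u=\frac{\cS_{au}}{u^{\tau-2}}
=\frac{u+\tilde\beta au^2}{n}
+\frac1n\sum_{j\ge2}y_j\big(\indic{T_j\le au}-ay_j\big).
\]
By \eqref{q-bound} and \eqref{envelope}, the series converges in
$L^2(\widetilde\prob)$, the $\widetilde\prob$-variance of $Z_u$ is $O(1/n)$, and
\[
\widetilde\expec[Z_u]
=o(1)+\frac1n\sum_{j\ge2}y_j\big(q(y_j;\theta_u)-ay_j\big)
\longrightarrow I_E(a).
\]
For the limit, write the normalized sum as an integral over $x>1/n$, with
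$j=\lceil nx\rceil$. The integrand converges pointwise and is dominated by
$Cw(x^{-\alpha})$. Chebyshev's inequality now gives
$\widetilde\prob(|Z_u-I_E(a)|>\delta)=O(1/n)$. Since
$\indic{\cS_u>0}\le\e^{\theta_uu\cS_u}$, we conclude from \eqref{D} that
\[
\prob\big(|Z_u-I_E(a)|>\delta\,\big|\,\cS_u>0\big)
\le\frac{\phi(u;\theta_u)}{\prob(\cS_u>0)}\,
\widetilde\prob\big(|Z_u-I_E(a)|>\delta\big)=O(n^{-1/2}),
\]
which tends to zero. \qed

\begin{thebibliography}{99}

\bibitem{AHKL}
E.~A\"id\'ekon, R.~van der Hofstad, S.~Kliem and J.S.H.~van Leeuwaarden.
Large deviations for power-law thinned L\'evy processes.
\emph{Stochastic Process. Appl.} 126 (2016), 1353--1384.
Numbering refers to arXiv:1404.1692.

\bibitem{AL}
D.~Aldous and V.~Limic.
The entrance boundary of the multiplicative coalescent.
\emph{Electron. J. Probab.} 3 (1998), no.~3.

\bibitem{BHL}
S.~Bhamidi, R.~van der Hofstad and J.S.H.~van Leeuwaarden.
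Novel scaling limits for critical inhomogeneous random graphs.
\emph{Ann. Probab.} 40 (2012), 2299--2361.

\bibitem{CS}
N.R.~Chaganty and J.~Sethuraman.
Strong large deviation and local limit theorems.
\emph{Ann. Probab.} 21 (1993), 1671--1690.

\bibitem{Dan}
H.E.~Daniels.
Saddlepoint approximations in statistics.
\emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem{FMN}
V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali.
\emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations.}
Springer, 2016.

\bibitem{HKL}
R.~van der Hofstad, S.~Kliem and J.S.H.~van Leeuwaarden.
Cluster tails for critical power-law inhomogeneous random graphs.
\emph{J. Stat. Phys.} 171 (2018), 38--95. arXiv:1404.1727.

\bibitem{Hwa}
H.-K.~Hwang.
On convergence rates in the central limit theorems for combinatorial structures.
\emph{European J. Combin.} 19 (1998), 329--343.

\bibitem{IW}
A.~Iksanov and V.~Wachtel.
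Precise tail behavior of some Dirichlet series.
arXiv:2310.10097.

\bibitem{KK}
V.P.~Knopova and A.M.~Kulik.
Exact asymptotic for distribution densities of L\'evy functionals.
arXiv:0911.4683.

\bibitem{LR}
R.~Lugannani and S.~Rice.
Saddle point approximation for the distribution of the sum of independent random
variables.
\emph{Adv. in Appl. Probab.} 12 (1980), 475--490.

\bibitem{Tit}
E.C.~Titchmarsh.
\emph{The Theory of the Riemann Zeta-Function.}
Second edition, revised by D.R.~Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}

\end{document}
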